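\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\oD}{\overline D}

\begin{document}

\title[Entropy dimension for DWRS: a short proof]
{Entropy dimension for deterministic walks in random sceneries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou and Park proved that deterministic walks in random sceneries, which are skew products of an irrational rotation with a system of positive entropy, attain every topological and metric entropy dimension in $[0,1]$ as the angle varies. We give a short self-contained proof. Both of the required estimates for the walk are read off from the rotation by a convergent of the angle.
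\end{abstract}

\maketitle

\section{Introduction}

Entropy does not distinguish between systems whose number of orbit segments grows more slowly than every exponential. Slow entropy \cite{KT} and entropy dimension \cite{Ca,FP,DHP1,DHP2} are invariants designed for this range. Roughly speaking, a system has entropy dimension $\tau$ if it has about $\exp(n^\tau)$ distinguishable orbit segments of length $n$.

The early examples with $0<\tau<1$ were built for the purpose. Aaronson \cite{A} found intermediate growth in a familiar model, the random walk in random scenery, but relative to a base of positive entropy. Dou and Park \cite{DP} let a rotation by $\alpha$ drive the walk instead. The walker steps forward or backward along an orbit of a positive entropy system, the scenery, according to the half of the circle in which the rotating point lies. They called this a deterministic walk in random scenery (DWRS), and proved that each $\tau\in[0,1]$ is both its topological and its metric entropy dimension for a dense set of angles. Carrasco-Vargas \cite{CV1,CV2} has since studied the slow entropy and the isomorphisms of these systems.

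We give a short proof of the theorem of Dou and Park in the following form. \emph{Let $\tau\in[0,1]$, and suppose that the denominators $q_n$ of the convergents of $\alpha$ satisfy}
\begin{equation}\label{cond}
 \lim_{n\to\infty}\frac{\log q_n}{\log q_{n+1}}=1-\tau .
\end{equation}
\emph{Then the DWRS has topological entropy dimension $\tau$ for every invertible scenery of positive topological entropy, and metric entropy dimension $\tau$ for every invertible scenery of positive metric entropy.} The scenery need not be ergodic or have finite entropy. All the angles of \cite{DP} satisfy \eqref{cond}, so this contains Theorems 4.3 and 5.2 and Remark 5.3 of that paper. As there, entropy dimension always means upper entropy dimension.

The outline is that of \cite{DP}: bound the range of the walk, show that it drifts along the multiples of an odd $q_n$, and join these progressions into an entropy generating sequence. In \cite{DP} the estimates for the walk come from a case analysis of the position of $\frac12$ among the points $\alpha,2\alpha,\dots,q_n\alpha$. We replace that analysis by one comparison with the rational rotation by $p_n/q_n$, whose walk can be computed exactly. The entropy estimates are then made fiber by fiber. No parity condition on $\alpha$ is needed, nor is the theorem comparing metric and topological entropy dimension.

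The tools are classical. Comparison with a rational rotation is the usual proof of the Denjoy--Koksma inequality \cite{He}. Proposition \ref{range} is a case of the standard discrepancy bound for $(n\alpha)$, see \cite[Chapter 2, \S3]{KN}. Odd denominators were already used for this walk by Conze and Keane \cite{CK} and by Aaronson and Keane \cite{AK}. We prove all the estimates we need, and quote only textbook facts about entropy and continued fractions.

Section 2 fixes the definitions and the angles. Section 3 contains the estimates for the walk. The topological entropy dimension is computed in Section 4 and the metric one in Section 5, which ends with a remark on arbitrary irrational angles.

\section{Preliminaries}

\subsection{Entropy dimension}
The \emph{upper dimension} of a sequence $F=\{s_1<s_2<\cdots\}$ of positive integers is
\[
 \oD(F)=\limsup_{k\to\infty}\frac{\log k}{\log s_k}\in[0,1].
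\]
For a finite cover $\cU$ of a set, let $N(\cU)$ be the least size of a subcover.

Let $T$ be a homeomorphism of a compact metric space $X$. We call $F$ an \emph{entropy generating sequence} of a finite open cover $\cU$ if
\[
 \liminf_{k\to\infty}\frac1k\log N\Big(\bigvee_{i=1}^kT^{-s_i}\cU\Big)>0 .
\]
The \emph{topological entropy dimension} $\oD(X,T)$ is the supremum of $\oD(F)$ over all entropy generating sequences of all finite open covers. If instead $T$ preserves a probability measure $\lambda$, the \emph{metric entropy dimension} $\oD_\lambda(X,T)$ is defined in the same way, with finite measurable partitions in place of open covers and the Shannon entropy $H_\lambda$ in place of $\log N$. An empty supremum is $0$, as in \cite{DHP2}.

Besides the basic rules for conditional entropy, we use two facts from \cite[Chapters 4 and 7]{W}.
\begin{enumerate}
\item[(E1)] By subadditivity, the limit defining the entropy of a cover or partition $\cV$ under an invertible map $S$ is an infimum. Hence, for every finite interval $J\subset\Z$, we have respectively
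\[
 \log N\Big(\bigvee_{i\in J}S^{-i}\cV\Big)\ge |J|\,h_{\rm top}(S,\cV),\qquad
 H_\nu\Big(\bigvee_{i\in J}S^{-i}\cV\Big)\ge |J|\,h_\nu(S,\cV).
\]
\item[(E2)] Suppose an algebra generates the $\sigma$-algebra of a probability space $(X,\lambda)$. For every finite partition $\cP$ and every $\epsilon>0$ there is a finite partition $\cQ$ with atoms in the algebra and $H_\lambda(\cP|\cQ)<\epsilon$.
\end{enumerate}

\subsection{DWRS}\label{model}
Let $\TT=\R/\Z$, with its usual distance $d$ and Lebesgue measure ${\bf m}$. Let $f=1$ on $[0,\frac12)$ and $f=-1$ on $[\frac12,1)$. For an irrational $\alpha\in(0,1)$ put
\[
 z(\theta)=\big(f(\theta+j\alpha)\big)_{j\in\Z}\in\{-1,1\}^{\Z},
\]
and let $Z$ be the orbit closure of $z(0)$ under the shift $\sigma$. Since $f$ is right continuous and $\Z\alpha$ is dense, every $z(\theta)$ lies in $Z$. We give $Z$ the image $\mu$ of ${\bf m}$, which makes it measurably isomorphic to the rotation.

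Every word of length $L$ occurring in $Z$ occurs in $z(0)$, so it equals $z(\theta)_0\cdots z(\theta)_{L-1}$ for some $\theta$. There are at most $2L$ such words, because the points $-j\alpha$ and $\frac12-j\alpha$ with $0\le j<L$ cut $\TT$ into $2L$ half-open arcs on which the word is constant.

The \emph{scenery} $(Y,S)$ is either a homeomorphism of a compact metric space or an invertible transformation preserving a probability measure $\nu$. The DWRS is the map
\[
 T(z,y)=(\sigma z,S^{z_0}y)\qquad\text{on } X=Z\times Y,
\]
and in the second case $X$ carries the invariant measure $\lambda=\mu\times\nu$. The position of the walker at time $L\ge0$ is $\omega_L(z)=z_0+\dots+z_{L-1}$, so that
\begin{equation}\label{iterate}
 T^L(z,y)=(\sigma^Lz,S^{\omega_L(z)}y).
\end{equation}
We write $\omega_L(\theta)$ for $\omega_L(z(\theta))=\sum_{j=0}^{L-1}f(\theta+j\alpha)$.

\subsection{Continued fractions}\label{cf}
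Let $p_n/q_n$ be the convergents of $\alpha=[0;a_1,a_2,\dots]$, in lowest terms. Then $q_0=1$, $q_1=a_1$, and (see \cite{Kh})
\begin{equation}\label{approx}
 q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad \Big|\alpha-\frac{p_n}{q_n}\Big|<\frac1{q_nq_{n+1}} .
\end{equation}
Consecutive denominators are coprime, so infinitely many $q_n$ are odd.

For $\tau\in[0,1]$, let $A_\tau$ be the set of irrationals in $(0,1)$ satisfying \eqref{cond}. Take any $\tau_n\in[0,1)$ with $\tau_n\to\tau$. Choose finitely many partial quotients freely, and from then on put $a_{n+1}=2\lfloor q_n^{\tau_n/(1-\tau_n)}\rfloor$. Then
\[
 q_n^{1/(1-\tau_n)}\le q_{n+1}\le 3q_n^{1/(1-\tau_n)}
\]
for large $n$, so $\alpha\in A_\tau$. Thus $A_\tau$ is dense. It contains the angles of \cite{DP}, where $\tau_n=\tau$ if $\tau<1$ and $\tau_n\uparrow1$ if $\tau=1$.

\section{Recurrence properties of the rotation}

Fix $n$ and write $p/q=p_n/q_n$. Modulo $1$, the points $\theta+jp/q$ with $0\le j<q$ are the points $(u+j)/q$ with $0\le j<q$, where $u$ is the fractional part of $q\theta$. Counting the $j$ with $u+j<q/2$ gives
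\begin{equation}\label{rational}
 \sum_{j=0}^{q-1}f\Big(\theta+\frac{jp}q\Big)=
 \begin{cases} f(q\theta)&\text{if $q$ is odd},\\ 0&\text{if $q$ is even}.\end{cases}
\end{equation}
The function $f$ jumps only on $\Delta=\{0,\frac12\}$. So by \eqref{approx}, for $j\ge0$,
\begin{equation}\label{compare}
 f(\theta+j\alpha)=f\Big(\theta+\frac{jp}q\Big)
 \quad\text{whenever}\quad
 d\Big(\theta+\frac{jp}q,\Delta\Big)>\frac{j}{q\,q_{n+1}} .
\end{equation}

\begin{proposition}\label{walk}
Let $G_n=\{\theta\in\TT: q_n\theta\in(\frac18,\frac38) \bmod 1\}$, a set of measure $\frac14$.
\begin{enumerate}
\item $|\omega_{q_n}(\theta)|\le9$ for every $\theta\in\TT$.
\item If $q_n$ is odd and $\theta\in G_n$, then $\omega_{iq_n}(\theta)=i$ for $1\le i\le q_{n+1}/(8q_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At most four of the points $\theta+jp/q$ with $0\le j<q$ are at distance less than $1/q$ from $\Delta$, and \eqref{compare} applies to all the others. Hence $\omega_q(\theta)$ differs from the sum \eqref{rational} by at most $8$.

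(2) Multiplication by $q$ maps every point $\theta+jp/q$ to $q\theta$, and maps $\Delta$ into itself. Since $d(q\theta,\Delta)>\frac18$, all these points are farther than $1/(8q)$ from $\Delta$. So \eqref{compare} applies to every $j<iq\le q_{n+1}/8$, and \eqref{rational} gives $\omega_{iq}(\theta)=i\,f(q\theta)=i$.
\end{proof}

\begin{proposition}\label{range}
Let $\alpha\in A_\tau$ and $\tau<t<1$. There is a constant $C$ such that $|\omega_L(z)|\le CL^t$ for all $z\in Z$ and $L\ge0$.
\end{proposition}

\begin{proof}
By Section \ref{model} it is enough to treat $z=z(\theta)$. By \eqref{cond} there is $c\ge1$ with $q_{n+1}^{1-t}\le cq_n$ for all $n$. Put $C=9c/(1-2^{-t})$ and use induction on $L$, the case $L=0$ being trivial. For $q_n\le L<q_{n+1}$ write $L=bq_n+r$ with $0\le r<q_n$. Then $r<L/2$ and $b\le L/q_n\le cL^t$. Split the sum $\omega_L(\theta)$ into its first $r$ terms and $b$ blocks of length $q_n$. Proposition \ref{walk}(1) gives
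\[
 |\omega_L(\theta)|\le|\omega_r(\theta)|+9b\le C(L/2)^t+9cL^t=CL^t.\qedhere
\]
\end{proof}

\section{Topological entropy dimension}

Fix $\tau\in[0,1]$ and $\alpha\in A_\tau$. The two lemmas below will be used again in Section 5. The first provides times $s_i$ at which the walker is likely to be at site $i$.

\begin{lemma}\label{sequence}
If $\tau>0$, there is a sequence $F=\{s_1<s_2<\cdots\}$ with $\oD(F)\ge\tau$ and the following property. For every large $k$ there are an interval of integers $J\subset[1,k]$ with $|J|\ge k/4$ and a set $G\subset\TT$ with ${\bf m}(G)=\frac14$ such that
\[
 \omega_{s_i}(\theta)=i\qquad\text{for all } i\in J \text{ and } \theta\in G.
\]
\end{lemma}

\begin{proof}
Let $l_n=\lfloor q_{n+1}/(8q_n)\rfloor$. By \eqref{cond}, $\log l_n/\log q_{n+1}\to\tau$, and in particular $l_n\to\infty$. Choose $n_1<n_2<\cdots$ such that each $q_{n_j}$ is odd and the numbers $k_j=l_{n_j}$ satisfy $k_{j+1}\ge2k_j>0$. Put $k_0=0$ and
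\[
 s_i=i\,q_{n_j}\qquad\text{for } k_{j-1}<i\le k_j .
\]
This sequence is increasing, and $\oD(F)\ge\tau$ because $s_{k_j}\le q_{n_j+1}$.

If $j\ge1$ and $k_j<k\le k_{j+1}$, the intervals $(k_{j-1},k_j]$ and $(k_j,k]$ together contain at least $k/2$ integers. Let $J$ be the longer one, and let $G$ be $G_{n_j}$ or $G_{n_{j+1}}$ accordingly. Proposition \ref{walk}(2) completes the proof.
\end{proof}

Let $\cW_m$ be the partition of $Z$ into cylinders on the coordinates $-m,\dots,m$.

\begin{lemma}\label{count}
Let $\tau<t<1$, let $\cV$ be a finite cover of $Y$ by arbitrary sets, and let $\cQ=\cW_m\times\cV$. Then
\[
 \log N\Big(\bigvee_{s=0}^{L}T^{-s}\cQ\Big)=O(L^t)\qquad\text{as } L\to\infty.
\]
\end{lemma}

\begin{proof}
Let $R=\lfloor CL^t\rfloor$, with $C$ from Proposition \ref{range}. Take a cylinder $W$ of $Z$ on the coordinates $-m,\dots,L+m$ and a member $V$ of $\bigvee_{|i|\le R}S^{-i}\cV$. For $0\le s\le L$ the function $\omega_s$ is constant on $W$, with value in $[-R,R]$. So by \eqref{iterate}, $T^s(W\times V)$ lies in a member of $\cQ$. Hence the rectangles $W\times V$ form a cover of $X$ refining $\bigvee_{s=0}^LT^{-s}\cQ$. There are at most $2(L+2m+1)\,|\cV|^{2R+1}$ of them.
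\end{proof}

\begin{theorem}\label{top}
If $\alpha\in A_\tau$ and $h_{\rm top}(S)>0$, then $\oD(X,T)=\tau$.
\end{theorem}

\begin{proof}
For the upper bound we may assume $\tau<1$. Let $\tau<t<1$, and let $\{s_i\}$ be an entropy generating sequence of a finite open cover $\cU$. By the Lebesgue number lemma, some cover $\cQ=\cW_m\times\cV$ refines $\cU$. So for some $\epsilon>0$ and all large $k$, Lemma \ref{count} gives
\[
 \epsilon k\le\log N\Big(\bigvee_{i=1}^kT^{-s_i}\cU\Big)\le\log N\Big(\bigvee_{s=0}^{s_k}T^{-s}\cQ\Big)=O(s_k^t).
\]
Hence $\{s_i\}$ has upper dimension at most $t$, and $\oD(X,T)\le\tau$.

For the lower bound we may assume $\tau>0$. Take a finite open cover $\cV$ of $Y$ with $h=h_{\rm top}(S,\cV)>0$, and let $\cU=\{Z\times V:V\in\cV\}$. Let $F=\{s_i\}$, $J$ and $G$ be as in Lemma \ref{sequence}. For $\theta\in G$, \eqref{iterate} shows that $\bigvee_{i\in J}T^{-s_i}\cU$ restricts on the fiber $\{z(\theta)\}\times Y$ to $\bigvee_{i\in J}S^{-i}\cV$. By (E1), for all large $k$,
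\[
 \log N\Big(\bigvee_{i=1}^kT^{-s_i}\cU\Big)\ge\log N\Big(\bigvee_{i\in J}S^{-i}\cV\Big)\ge\frac{hk}4 .
\]
Thus $F$ is entropy generating, and $\oD(X,T)\ge\oD(F)\ge\tau$.
\end{proof}

\section{Metric entropy dimension}

The same argument works for a measure preserving scenery. An approximation replaces the Lebesgue number, and an average over fibers replaces the single fiber.

\begin{theorem}\label{metric}
If $\alpha\in A_\tau$ and $h_\nu(S)>0$, then $\oD_\lambda(X,T)=\tau$.
\end{theorem}

\begin{proof}
For the upper bound let $\tau<t<1$, and let $\{s_i\}$ be an entropy generating sequence of a finite partition $\cP$. Choose $\epsilon>0$ with $H_\lambda(\bigvee_{i=1}^kT^{-s_i}\cP)\ge2\epsilon k$ for large $k$. Apply (E2) to the algebra generated by products of a cylinder and a measurable subset of $Y$. After refining, we get a partition $\cQ=\cW_m\times\cV$ with $H_\lambda(\cP|\cQ)<\epsilon$. Since $H_\lambda\le\log N$ on partitions, Lemma \ref{count} gives
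\[
 2\epsilon k\le H_\lambda\Big(\bigvee_{i=1}^kT^{-s_i}\cQ\Big)+kH_\lambda(\cP|\cQ)\le O(s_k^t)+\epsilon k .
\]
Again $k=O(s_k^t)$, and so $\oD_\lambda(X,T)\le\tau$.

For the lower bound let $\tau>0$. Take a finite partition $\cV$ of $Y$ with $h=h_\nu(S,\cV)>0$, and let $\cP=\{Z\times V:V\in\cV\}$. With $F$, $J$ and $G$ as in Lemma \ref{sequence}, put $\cR=\bigvee_{i\in J}T^{-s_i}\cP$. Let $\cR_\theta$ be its restriction to the fiber over $z(\theta)$. For $\theta\in G$ we have $\cR_\theta=\bigvee_{i\in J}S^{-i}\cV$. By Fubini's theorem, the concavity of $-x\log x$ and (E1),
\[
 H_\lambda\Big(\bigvee_{i=1}^kT^{-s_i}\cP\Big)\ge H_\lambda(\cR)
 \ge\int_{\TT}H_\nu(\cR_\theta)\,d{\bf m}(\theta)\ge{\bf m}(G)\,|J|\,h\ge\frac{hk}{16}
\]
for all large $k$. Thus $F$ is entropy generating, and $\oD_\lambda(X,T)\ge\tau$.
\end{proof}

Since $A_\tau$ is dense for every $\tau\in[0,1]$, this completes the proof of the theorem of Dou and Park.

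\begin{remark}
A little more work removes condition \eqref{cond}. For \emph{every} irrational $\alpha$, Theorems \ref{top} and \ref{metric} hold with
\[
 \tau=\limsup_{n\to\infty,\ q_n\text{ odd}}\Big(1-\frac{\log q_n}{\log q_{n+1}}\Big).
\]
Indeed, \eqref{cond} was used only twice. In Lemma \ref{sequence}, choose the $n_j$ from a subsequence realizing this upper limit. In Proposition \ref{range}, the inequality $q_{n+1}^{1-t}\le cq_n$ is still available for odd $q_n$. For even $q=q_n$, the induction goes through once we know that $|\omega_{bq}(\theta)|\le8$ for all $\theta$ when $bq<q_{n+1}$. (Range bounds at even denominators also appear in \cite{CV2}.)

To prove this, note that $p_n$ is odd, so $\frac q2\alpha\equiv\frac12+\delta \pmod 1$ with $2\delta=q_n\alpha-p_n$. In each of the $b$ blocks of length $q$, pair each index $j$ of the first half with $j+\frac q2$. With $x=\theta+j\alpha$, the pair contributes $f(x)-f(x+\delta)$, which vanishes unless $d(x,\Delta)\le|\delta|$. By the best approximation property \cite{Kh}, the points $\theta+j\alpha$ with $0\le j<q_{n+1}$ are at least $2|\delta|$ apart. So at most four pairs contribute, each at most $2$ in absolute value.
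\end{remark}

\end{document}
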